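# Definability and interpolation in two-variable logic, with and without counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is decidable whether a formula of two-variable logic with counting, C², is equivalent to a formula of two-variable logic without counting, FO². The problem is coN2ExpTime-hard. We also prove that Craig interpolant existence is undecidable for C² and for the description logic ALCQIO, and that it is coN2ExpTime-complete for FO². These results answer questions of Kuijer, Tan, Wolter and Zakharyaschev, of Wolter and Zakharyaschev, and of Jung and Wolter.

## 1. Introduction

FO² is first-order logic with equality and two variables. C² adds the quantifiers $\exists^{\ge k}$. Satisfiability for C² is decidable [5, 10] and NExpTime-complete [11]. Throughout, signatures consist of unary and binary relation symbols, input formulas have at most one free variable, and structures may be infinite.

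A *separator* for $\varphi,\psi$ is a formula $\chi$ with $\varphi\models\chi\models\neg\psi$. If $\chi$ uses only their shared symbols, it is an *interpolant* for $\varphi\to\neg\psi$. A formula is *FO²-definable* if it is equivalent to an FO² formula.

### Previous results

**Definability.** Kuijer, Tan, Wolter and Zakharyaschev [8] proved that it is undecidable whether two C² formulas have an FO² separator. They also showed, by a reduction to validity, that definability of a C² formula in *equality-free* FO² is coNExpTime-complete. They left FO²-definability open. The difficulty is that equality lets FO² single out unboundedly many elements: a unique element, its unique successor, and so on. Counting among such elements can be eliminated.

**Interpolation with counting.** Wolter and Zakharyaschev [12] proved that interpolant existence is undecidable for FO² with two equivalence relations. They asked whether it is decidable for C² and for ALCQIO, which is graded modal logic with inverses and nominals. It is decidable if either counting [1] or inverses [6] are dropped from ALCQIO. The undecidability theorem of [8] concerns only separators that cannot count.

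**Interpolation without counting.** Jung and Wolter [7] proved that interpolant existence for FO² is 2ExpTime-hard and in coN2ExpTime. They proved the same bounds for *explicit definition existence*: given a sentence $\Theta$, a formula $\theta$ and a signature $\sigma$, is $\theta$ equivalent under $\Theta$ to an FO²($\sigma$) formula? They left the exact complexity open, and the survey [9] records the same gap.

### New results

**Theorem A.** FO²-definability of C² formulas is decidable. It is coN2ExpTime-hard, already for sentences.

By the nondeterministic time hierarchy theorem, this problem has no polynomial reduction to C² validity, unlike the definability problems solved in [8].

**Theorem B.** Interpolant existence and explicit definition existence for FO² are coN2ExpTime-complete.

**Theorem C.** Interpolant existence is undecidable, and RE-complete, for C² and for ALCQIO. For ALCQIO this holds without an ontology or a universal role.

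The main work is the decidability in Theorem A. We isolate a decidable property called *softness* and prove the following characterisation.

**Theorem D.** A C² formula is FO²-definable if and only if it is soft and does not distinguish any two FO²-equivalent *finite* pointed structures.

The proof uses ultrapowers and gives no explicit upper bound on the complexity. It does not settle definability over finite structures or the uniform separation problem of [8].

Several tools are borrowed. Our blow-ups extend the expansions of [8], and the counting in Lemma 2 is familiar from satisfiability proofs such as [11]. Ultrafilter extensions and filtration come from modal logic [2], and iterated ultrapowers from [4, §6.5]. Forcing exponentially many elements to be equivalent is an idea of [1, 7]. Storing counters in equivalence classes is an idea of [8].

We use one standard consequence of compactness repeatedly.

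> **(Sep)** Let $L$ be a set of first-order formulas in $x$ closed under Boolean operations. Then $\varphi,\psi$ have no separator in $L$ if and only if they have pointed models satisfying the same $L$-formulas.

## 2. Blueprints

In Sections 2–5 we fix a C² formula $\varphi(x)$ and work in its signature. Extra symbols do not help in a definition, since they can be interpreted as empty.

The *label* of an element is its atomic type. The *colour* of an ordered pair of distinct elements is the set of atoms $R(x,y)$, $R(y,x)$ that it satisfies. Reversing the pair turns a colour $e$ into $\bar e$.

A *blueprint* $G$ is a nonempty set of labelled points, with a set $E(u,v)$ of colours for each ordered pair of points. A point $u$ is *fat* if $E(u,u)\neq\emptyset$, and *thin* otherwise. We require that:

- $E(v,u)=\{\bar e: e\in E(u,v)\}$;
- for $u\ne v$, the set $E(u,v)$ is nonempty, and is a singleton unless both points are fat.

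If $e\in E(u,v)$, then $v$ is an *$e$-neighbour* of $u$. *Adding an $e$-edge from $u$ to $v$* means adding $e$ to $E(u,v)$ and $\bar e$ to $E(v,u)$. We regard blueprints as first-order structures, with a unary relation for each label and a binary relation for each colour. Ordinary structures correspond to blueprints without fat points.

A fat point stands for infinitely many elements. A *blow-up* of $G$ is an ordinary structure with one copy of each thin point and countably infinitely many copies of each fat point. Distinct copies of $u$ and $v$ are joined by a colour from $E(u,v)$. Moreover, if $v$ is fat and $e\in E(u,v)$, every copy of $u$ must have infinitely many $e$-neighbours among the copies of $v$. A random colouring, chosen separately for each pair of points, shows that blow-ups exist.

### Types

Fix $k,q\ge1$ bounding the counting thresholds and the quantifier rank of $\varphi$, respectively. Given a set $W$ of points, give a point weight $\infty$ if it is fat or lies in $W$, and weight $1$ otherwise.

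Let $t^W_0(u)$ be the label of $u$. Let $t^W_{j+1}(u)$ consist of $t^W_j(u)$ and, for each colour $e$ and each possible value $\tau$ of $t_j^W$, the number

$$\min\bigl(k,\ \text{total weight of the $e$-neighbours $v$ of $u$ with } t^W_j(v)=\tau\bigr).$$

Write $t^W=t^W_q$, and omit $W$ when it is empty. There are finitely many possible values. Each is defined by a computable C² formula with a predicate for $W$. Blowing up preserves these values, when $W$ is replaced by the set of copies of its points.

In an ordinary structure, $t(a)$ determines whether $\varphi(a)$ holds. Let $\mathrm{Yes}$ be the set of values $t(a)$ of elements satisfying $\varphi$. This set is computable. We say that $\varphi$ *holds* at a point $u$ of a blueprint if $t(u)\in\mathrm{Yes}$. This is a first-order property of $u$, and it agrees with truth at the copies of $u$ in a blow-up.

### Witnesses

An equivalence relation $\sim$ on a blueprint is *stable* if equivalent points have the same label and, for every $e$, have $e$-neighbours in the same classes. The definition also applies to the disjoint union of two blueprints, with no edges between its two *sides*.

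For classes $X,Y$, let $E(X,Y)$ be the set of colours of edges from $X$ to $Y$. By stability, every point of $X$ has an $e$-neighbour in $Y$ for every $e\in E(X,Y)$. Adding further edges from $X$ to $Y$ with these colours preserves stability.

A *witness* consists of pointed blueprints $(G_1,o_1)$, $(G_2,o_2)$ and a stable equivalence on their disjoint union, such that $o_1\sim o_2$ and $\varphi$ holds at $o_1$ but not at $o_2$.

**Lemma 1.** The formula $\varphi$ is not FO²-definable if and only if it has a witness.

*Proof.* Stable equivalences lift to blow-ups. By induction on formulas, equivalent elements of ordinary structures satisfy the same FO² formulas. So a witness rules out a definition.

Conversely, if there is no definition, (Sep) gives FO²-equivalent pointed models of $\varphi$ and $\neg\varphi$. We may take them $\omega$-saturated. Then FO²-equivalence is stable. ∎

## 3. Softness

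Let $m$ be the number of pairs consisting of a colour and a possible value of $t_{q-1}$. Put $h=2km+1$. For an ordinary structure $A$ and $W\subseteq A$, write $s(a)=(t(a),t^W(a))$. Call $W$ *free* if:

- **(F1)** every value that $s$ takes on $W$ is taken at least $h$ times on $W$;
- **(F2)** for every $a\notin W$, colour $e$ and value $\ell$, the number of $e$-neighbours $b\in W$ of $a$ with $s(b)=\ell$ is zero or at least $k$.

Call $\varphi$ *soft* if, for all $A$, all free $W\subseteq A$ and all $a\notin W$,

$$t(a)\in\mathrm{Yes}\iff t^W(a)\in\mathrm{Yes}.$$

This asserts the validity of a computable C² sentence with one extra unary predicate. Hence **softness is decidable**.

**Lemma 2.** If $\varphi$ is FO²-definable, then it is soft.

*Proof.* Let $W\subseteq A$ be free. Call a pair $(b,c)$ of colour $e$ *tight* if $b$ has fewer than $k$ $e$-neighbours with the same $t_{q-1}$-value as $c$. Each element starts fewer than $km$ tight pairs.

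Let $\ell,\ell'$ be values of $s$ on $W$, possibly equal. By (F1), choose $h$-element subsets $P,P'$ of $W$ with these values. There are at least $h(h-1)=2hkm$ pairs of distinct elements in $P\times P'$. Fewer than $2hkm$ of them are tight in one direction or the other. Choose a pair that is tight in neither direction, and let $e(\ell,\ell')$ be its colour.

Put $W'=W\times\mathbb Z$, and define a structure $A'$ on $(A\setminus W)\cup W'$. For each $i$, the set $(A\setminus W)\cup(W\times\{i\})$ carries a copy of $A$. For $i<i'$, give $((b,i),(c,i'))$ the colour $e(s(b),s(c))$.

By induction on $j\le q$, the values $t_j$ and $t_j^{W'}$ of an element of $A'$ equal the values $t_j$ and $t_j^W$ of its original. Outside $W'$, the induction step follows from (F2). Now suppose $(b,i)$ has an $e$-neighbour $(c,i')$ with $i'\neq i$. There is a non-tight pair $(b_0,c_0)$ in $W$, of colour $e$, with $s(b_0)=s(b)$ and $s(c_0)=s(c)$. So in both $t(b)$ and $t^W(b)$, the count to which this extra neighbour contributes is already $k$.

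Obtain a blueprint $G$ from $A'$ by adding at each $(b,i)$ a loop of colour $e(s(b),s(b))$. Its fat points are exactly those of $W'$. The loops affect no further counts, because $(b,i+1)$ and $(b,i-1)$ already supply their colours. Thus $t$ in $G$ equals $t^{W'}$ in $A'$.

Grouping all copies of each element of $A$ gives a stable equivalence on $A'\sqcup G$. By Lemma 1, $\varphi$ has the same truth value at $a\notin W$ on both sides. This is the required equivalence. ∎

For a set $M$ of points, an *$M$-formula* is a modal formula built from labels and names for the points of $M$, using Boolean operations and the operators $\Diamond_e$ ("some $e$-neighbour satisfies"). A point is *algebraic over $M$* if it lies in a finite set that is first-order definable with parameters from $M$.

**Lemma 3 (transfer).** Let $\varphi$ be soft. Let $M$ be a common subset of blueprints $G,G'$, and let $o\in M$. Suppose that:

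1. in neither blueprint is a thin point outside $M$ algebraic over $M$;
2. $o$ satisfies the same $M$-formulas in both.

Then $\varphi$ has the same truth value at $o$ in $G$ and in $G'$.

*Proof.* Both hypotheses survive elementary extensions, so assume that $G,G'$ are $(|M|+\aleph_0)^+$-saturated. Agreement on $M$-formulas is then a stable equivalence on $G\sqcup G'$. Every other point of $M$ is a neighbour of $o$ and has a name. Hence the two occurrences of each point of $M$ form a class. In particular, they are both fat or both thin.

On either side, let $W$ be the complement of $M$. Equivalent points have the same $e$-neighbours in $M$. Their other $e$-neighbours have infinite weight and lie in the same classes. By induction on depth, equivalent points have the same value of $t^W$. This applies to the two occurrences of $o$.

It remains to check that the copies of the points of $W$ form a free set in a blow-up of either side. A fat $u\in W$ has infinitely many copies, and these supply the elements required by (F1) and (F2). A thin $u\in W$ has infinitely many realisations of its first-order type over $M$, by saturation and hypothesis 1. These lie in $W$ and have the same $t$, the same $t^W$ and the same colours to $M$. They too supply the required elements.

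By softness, on each side $\varphi$ holds at $o$ exactly when $t^W(o)\in\mathrm{Yes}$. ∎

## 4. Patching a blueprint

This section shows that a soft formula is unaffected when points acquire edges from sufficiently similar points.

### Ultrafilter extensions

For $Z\subseteq G$, let $\Diamond_eZ$ be the set of points with an $e$-neighbour in $Z$. The points of $\beta G$ are the ultrafilters on $G$. Each carries the label of almost all points. Put $e\in E(p,r)$ if $\Diamond_eZ\in p$ for every $Z\in r$. Equivalently, there is an $e$-edge from every set in $p$ to every set in $r$.

Identify the points of $G$ with the principal ultrafilters. Since there are finitely many colours, $E(p,r)$ is nonempty unless $p=r$ is a thin point of $G$. If $v\in G$ is thin and $p\ne v$, then $E(p,v)$ is a singleton. So $\beta G$ is a blueprint extending $G$, with the same thin points.

A stable equivalence on $G$, or on a disjoint union, extends to ultrafilters: put $p\sim p'$ if they contain the same unions of classes. A class $X$ extends to the class $\beta X=\{p:X\in p\}$.

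The extension is stable. Suppose $p\sim p'$ and $e\in E(p,r)$. For every union of classes $Y\in r$, the set $\Diamond_eY$ is a union of classes, and so lies in $p'$. Therefore these sets $Y$, together with the complements of all $Z$ such that $\Diamond_eZ\notin p'$, have the finite intersection property. Any ultrafilter $r'$ containing them satisfies $r'\sim r$ and $e\in E(p',r')$.

### Patches

Let $\lambda$ be a partition of $G$ into finitely many *blocks*. Consider a family $D$ of sets $D_e(v)\subseteq G$, indexed by colours and points. Let $G+D$ result from adding an $e$-edge from $u$ to $v$ whenever $u\in D_e(v)$. Call $D$ a *$\lambda$-patch* if:

- **(P1)** each $D_e(v)$ is covered by finitely many sets $\Diamond_e\{v'\}$, with $v'$ in the block of $v$;
- **(P2)** $G+D$ is a blueprint, and each $D_e(v)$ contains only finitely many thin points of $G$.

Define $\beta G+D$ by adding to $\beta G$ an $e$-edge from $p$ to $v$ whenever $v\in G$ and $D_e(v)\in p$.

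A *rich extension* $G^*$ is an $\omega$-saturated elementary extension of $G$ in the *full language*, which names every finitary relation on $G$. Write $Z^*$ for the extension of a set $Z\subseteq G$. Define $G^*+D$, in the blueprint language, by adding an $e$-edge from $u$ to $v$ whenever $v\in G$ and $u\in D_e(v)^*$. In both constructions the target $v$ ranges only over $G$.

Both results are blueprints. Indeed, suppose a pair $(u,v)$ with $u\notin G$ gains a new colour. Then infinitely many pairs $(u',v)$ in $G$ gain that colour, so $v$ is fat in $G+D$. The point $u$ is fat too: this is automatic in $\beta G$, and follows from (P2) in $G^*$.

**Lemma 4.** Let $D$ be a patch and $G^*$ a rich extension.

1. If $G^*\preceq G^{**}$ is another rich extension, then $G^*+D\preceq G^{**}+D$.
2. Points of $G^*$ that lie in the same sets $Z^*$ have the same first-order type over $G$ in $G^*+D$.
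3. If $\varphi$ is soft, it has the same truth value at any $o\in G$ in $G^*+D$ and in $\beta G+D$.

*Proof.* Finite tuples with the same type in the full language form a back-and-forth system between rich extensions. That type determines which entries lie in $G$, which points they are, and all patched edges among the entries. This proves 1 and 2.

For 3, map $u\in G^*$ to the ultrafilter $p_u=\{Z:u\in Z^*\}$. This map preserves labels, names of points of $G$, and edges. By saturation it is onto, and every $e$-neighbour of $p_u$ in $\beta G$ is the image of an $e$-neighbour of $u$. The same then holds after patching. So the map preserves all $G$-formulas.

There are no thin points outside $G$ in $\beta G+D$. For $u\in G^*\setminus G$, saturation gives infinitely many points with ultrafilter $p_u$. By 2, $u$ is not algebraic over $G$ in $G^*+D$. Now apply Lemma 3. ∎

**Lemma 5 (patch lemma).** Let $\varphi$ be soft and let $o$ be a point of a blueprint $G$. There is a finite partition $\lambda$ of $G$ such that, for every $\lambda$-patch $D$, the formula $\varphi$ has the same truth value at $o$ in $G$ and in $\beta G+D$.

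*Proof.* If $G$ is finite, use the partition into singletons. Suppose that $G$ is infinite and that every finite partition admits a patch that changes the truth value. We will apply a family of such patches indexed by $\mathbb Q$, and show that the result agrees both with applying one patch and with applying none.

Put $\kappa=2^{|G|}$. By theorems of Keisler and Kunen [4, §6.1], there is an ultrafilter $U$ on a set $I$ such that every $U$-ultrapower of a structure with at most $\kappa$ symbols is $\kappa^+$-saturated. Apply this to the set of finite partitions of $G$, with a predicate "$Z$ is a union of blocks" for each $Z\subseteq G$. We obtain finite partitions $(\lambda_n)_{n\in I}$ such that

$$\text{each } Z\subseteq G \text{ is a union of blocks of }\lambda_n\text{ for almost all } n.\tag{$*$}$$

For each $n$, choose a $\lambda_n$-patch $D^n$ that changes the truth value.

**Step 1: the construction.** For a finite set $S=\{i_1<\dots<i_r\}\subseteq\mathbb Q$, give $I^S$ the product ultrafilter $U^S$. Here "almost all tuples" means "for almost all $n_{i_1}$, …, for almost all $n_{i_r}$", in that order.

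Let $G^S$ be the ultrapower of $G$ by $U^S$ in the full language, with $G^\emptyset=G$. If $S\ne\emptyset$, then $G^S$ is a $U$-ultrapower of $G^{S\setminus\{i_1\}}$, so it is rich. Adding dummy coordinates gives elementary embeddings. Let $B$ be the directed union of all the $G^S$.

For $i\in\mathbb Q$, there is an *$i$-edge* of colour $e$ from $u$ to $v$ if

- $v$ is represented by a function of coordinates $\le i$, and
- $u(\bar n)\in D^{n_i}_e(v(\bar n))$ for almost all $\bar n$.

For $J\subseteq\mathbb Q$, let $B_J$ be $B$, in the blueprint language, with the $i$-edges added for all $i\in J$. Thus $G\preceq B_\emptyset$.

**Step 2: one patch changes the truth value.** Let $S$ contain $0$ and a positive number. Form the ultraproduct

$$H_S=\prod_{\bar n\in I^{S_{\le0}}}\bigl(G^{S_{>0}}+D^{n_0}\bigr)\Big/U^{S_{\le0}}.$$

Its point set is $G^S$. By Lemma 4(1) and Łoś's theorem, the $H_S$ form an elementary directed system. Its union is $B_{\{0\}}$. By Lemma 4(3), every factor changes the truth value of $\varphi$ at $o$. Hence $B_{\{0\}}$ and $B_\emptyset$ disagree on $\varphi$ at $o$.

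The same argument shows that each $B_{\{i\}}$ is a blueprint. So is every $B_J$: a pair of distinct points that gains a colour in some $B_{\{i\}}$ has both ends fat there.

**Step 3: no new algebraic points.** Order automorphisms of $\mathbb Q$ act on $B$ by renaming coordinates. Those that preserve $J$ are automorphisms of $B_J$. All of them fix $G$ pointwise, and those that fix $0$ fix $G^{\{0\}}$ pointwise.

We claim that every $b\notin G^{\{0\}}$ has an infinite orbit under the automorphisms fixing $0$. Represent $b$ by $f(\bar x,n_0,\bar y)$, where $\bar x$ lists the negative coordinates and $\bar y$ the positive ones. Choose a sequence of automorphisms fixing $0$ that move the negative coordinates to successive disjoint intervals going left, and the positive coordinates to successive disjoint intervals going right.

If two of the resulting images of $b$ were equal, we would have

$$f(\bar x,n_0,\bar y)=f(\bar x',n_0,\bar y')$$

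for almost all $\bar x',\bar x,n_0,\bar y,\bar y'$, in that order. Fix a suitable $\bar x'$. Let $g(n_0)$ be the value that $f(\bar x',n_0,\bar y')$ takes for almost all $\bar y'$, whenever there is one. Then $f(\bar x,n_0,\bar y)=g(n_0)$ almost everywhere. So $b\in G^{\{0\}}$, a contradiction.

The same argument, with all coordinates moved to the right, shows that every $b\notin G$ has an infinite orbit under the full group. Consequently:

- in $B_\emptyset$ and $B_{\mathbb Q}$, no point outside $G$ is algebraic over $G$;
- in $B_{\{0\}}$ and $B_{\mathbb Q}$, no point outside $G^{\{0\}}$ is algebraic over $G^{\{0\}}$.

**Step 4: each added edge imitates an old edge.** Consider an $i$-edge of colour $e$ from $u$ to $v$. Fix the coordinates $\le i$. Condition (P1) gives finitely many candidates $v'$. For almost all choices of the fixed coordinates, one candidate works for almost all values of the later ones. So there is $v'\in B$, depending only on coordinates $\le i$, such that:

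- $v'$ is an $e$-neighbour of $u$ in $B_\emptyset$;
- $v(\bar n)$ and $v'(\bar n)$ lie in the same block of $\lambda_{n_i}$ for almost all $\bar n$.

By $(*)$, the points $v,v'$ have the same type over $G$ in $B_\emptyset$.

If $i\ne0$, they also have the same type over $G^{\{0\}}$ in $B_{\{0\}}$. It suffices to check this in a large enough $H_S$.

*Case $i>0$.* For almost all values of the coordinates $\le0$, the points of $G^{S_{>0}}$ given by $v,v'$ lie in the same block of $\lambda_{n_i}$ almost everywhere. By $(*)$, they lie in the same sets $Z^*$. By Lemma 4(2), they have the same type over $G$ in the corresponding factor of $H_S$. Parameters from $G^{\{0\}}$ take values in $G$ in every factor, so Łoś's theorem applies.

*Case $i<0$.* The structure $H_S$ is the ultrapower of $H_{S_{\ge0}}$ by $U^{S_{<0}}$. In this ultrapower, $v,v'$ are represented by functions with values in $G$. A formula with parameters from $G^{\{0\}}$ defines a subset of $H_{S_{\ge0}}$. Let $Z$ be its intersection with $G$. By $(*)$, the two functions almost always agree on membership in $Z$. So $v,v'$ agree on the formula.

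**Step 5: the contradiction.** Let $(J,M)$ be either $(\emptyset,G)$ or $(\{0\},G^{\{0\}})$. We show by induction that every $M$-formula has the same extension in $B_J$ and $B_{\mathbb Q}$.

Only diamonds witnessed by an added $i$-edge, with $i\notin J$, need attention. Take $u,v,v'$ as in Step 4. If $v$ satisfies $\xi$ in $B_J$, so does $v'$, and $u$ already satisfies $\Diamond_e\xi$ there. If $u$ satisfies $\xi$ in $B_J$, then $v'$ satisfies $\Diamond_{\bar e}\xi$ there, and hence so does $v$. This completes the induction.

By Step 3 and Lemma 3, $B_{\mathbb Q}$ agrees with both $B_\emptyset$ and $B_{\{0\}}$ on $\varphi$ at $o$. This contradicts Step 2. ∎

## 5. Deciding definability

**Proposition 6.** If a soft formula has a witness, then it has a witness consisting of two finite ordinary structures.

*Proof.* We modify the witness in four steps. At each step, $G$ denotes the disjoint union of its two sides. We apply Lemma 5 to each side separately, so every block of the resulting partition $\lambda$ lies within one side.

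**Step 1: finitely many thin points in each class.** Take $\lambda$ from Lemma 5. Put $D_e(v)=\{v\}$ if $v$ has an $e$-neighbour $v'\ne v$ in its own class and its own block. Otherwise put $D_e(v)=\emptyset$. This is a $\lambda$-patch.

Its only new edges are loops, and a loop added in a class $X$ has a colour from $E(X,X)$. Hence $\beta G+D$ is a witness. A point that remains thin was the only point of its class in its block. So every class now has finitely many thin points.

**Step 2: finite dominating sets.** The *kind* of a fat point consists of its side, its class and its value of $t$. For fat $u,v$, add to $E(u,v)$ every colour that occurs from a fat point of the kind of $u$ to a fat point of the kind of $v$.

This preserves stability. By induction on depth it also preserves $t$, since each new edge contributes to a count that was already $k$.

For all classes $X,Y$, there is now a finite set $N(X,Y)\subseteq Y$ such that

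$$\text{every } u\in X \text{ has an $e$-neighbour in } N(X,Y), \text{ for every } e\in E(X,Y).\tag{$**$}$$

To obtain it, take all thin points of $Y$, one fat point of each kind in $Y$, and one suitable neighbour for each thin $u\in X$ and each $e\in E(X,Y)$.

**Step 3: finitely many thin points altogether.** Take a new $\lambda$ from Lemma 5 for the current witness. Call a class $X$ *central* if there are other classes $X^-,X^+$ that meet exactly the same blocks as $X$ and satisfy

$$E(X^-,X)=E(X,X^+).$$

All but finitely many classes are central. To see this, order the classes linearly and colour each pair $X<Y$ by $E(X,Y)$. Any infinite set of classes has an infinite subset whose members meet the same blocks. By Ramsey's theorem, that subset contains a monochromatic triple. Its middle member is central.

For each central $X$, put

$$C=E(X,X^-)\cup E(X,X^+).$$

This set is closed under reversal. By $(**)$, choose a finite $N\subseteq X^-\cup X^+$ in which every point of $X$ has an $e$-neighbour for every $e\in C$. Enlarge $N$ so that it meets every block that $X$ meets. For $v\in X$, define

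$$D_e(v)=\{u\in X:\ u \text{ has an $e$-neighbour in $N$ that lies in the block of } v\}.$$

For points of non-central classes, let these sets be empty.

Condition (P1) is immediate. Each $v\in X$ has a neighbour in $N$ in its own block, so it gains a loop. Thus all points of a central class become fat. New edges join points of one central class on one side. Together with Step 1, this gives (P2).

We check stability in $\beta G+D$. The new edges associated with $X$ lie inside $\beta X$ and have colours in $C$. It therefore suffices to show that each $p\in\beta X$ has an $e$-neighbour in $\beta X$ for each $e\in C$. The finitely many sets $X\cap\Diamond_e\{v'\}$, for $v'\in N$, cover $X$. One of them belongs to $p$. Choose $v\in X$ in the block of the corresponding $v'$. Then $D_e(v)\in p$, as required.

So $\beta G+D$ is a witness. Its thin points come from the finitely many non-central classes, and hence are finite in number.

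**Step 4: filtration.** Give each thin point its own *profile*. The profile of a fat point consists of its side, its value of $t$, and its colours to the thin points. There are finitely many profiles. Let $\Pi(u)$ be the set of profiles occurring in the class of $u$.

Identify two points if they have the same profile and the same $\Pi$, taking unions of colour sets. The result is a pair of finite blueprints. Thin points are not identified, and their colours to other points remain unique.

Induction on depth shows that $t$ is preserved. Thin neighbours are unchanged. A fat neighbour of the image of $u$ comes from a fat neighbour of some $u'$ with $t(u')=t(u)$, so the corresponding count was already $k$.

Declare two images equivalent if they have the same $\Pi$. An edge of the quotient comes from an edge between original classes $X,Y$. Every point equivalent to its source has a preimage in $X$, and that preimage has an edge of the same colour into $Y$. So the equivalence is stable, and we have a finite witness.

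Finally, replace each fat point by a large finite number of copies, and choose the colours independently at random from the permitted sets. With probability tending to $1$, each copy of $u$ has at least $k$ $e$-neighbours among the copies of $v$ whenever $v$ is fat and $e\in E(u,v)$. Such a choice preserves $t$ and stability. ∎

**Proof of Theorem D.** Both conditions are necessary, the first by Lemma 2. They are sufficient by Lemma 1 and Proposition 6. ∎

**Proof of decidability in Theorem A.** Test softness, and reject if it fails. Otherwise run two searches in parallel:

- enumerate FO² formulas and test each for equivalence with $\varphi$;
- enumerate pairs of finite pointed structures with an equivalence relation, and test whether each is a witness.

By Lemma 1 and Proposition 6, exactly one search succeeds. If $\varphi$ is definable, the algorithm also returns a definition. ∎

## 6. The coN2ExpTime lower bounds

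We use the following N2ExpTime-complete problem. The input consists of $n\ge1$ in unary, a finite set of tiles, a compatibility relation for each direction $d\in\{0,1\}$, and a tile $\tau_0$. The question is whether the torus of side $2^{2^n}$ has a tiling that uses $\tau_0$. This is the torus tiling problem of [3, §6.1], with the initial row enforced by marked copies of its tiles.

An *index* is a pair $(d,j)$ with $j<2^n$. A position $\alpha$ on the torus assigns to each index $i=(d,j)$ a bit $\alpha_i$, namely bit $j$ of coordinate $d$. Write $\alpha+1_d$ for the next position in direction $d$.

The *visible* signature $\sigma$ contains:

- a unary predicate $Q$ and a unary predicate for each tile;
- unary predicates coding two numbers $c_0(x),c_1(x)<2^{n+1}$;
- binary predicates $R,S_0,S_1,K$;
- $n+1$ binary predicates coding an index $J(x,y)$.

The *hidden* unary predicates are $P_a,P_b,H_1,\dots,H_{n+3}$. The first $n+1$ of the $H_l$ code an index $\mathrm{idx}(x)$. The exclusive or of the last two is $\mathrm{bit}(x)$. A *cell* is an element carrying a tile.

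The sentence $\Theta$ states the following, for both values of $d$.

1. $Q$ has exactly two elements $a,b$, with $P_a=\{a\}$ and $P_b=\{b\}$. The element $a$ has exactly one $R$-successor. The $R$-successors of $b$ are cells with tile $\tau_0$, and every index occurs among them.
2. Each cell $x$ has exactly one tile. If $\mathrm{idx}(x)=(d,j)$, then $\mathrm{bit}(x)=1$ when $j<c_d(x)$, and $\mathrm{bit}(x)=0$ when $j=c_d(x)$.
3. Each cell $x$ has an $S_d$-successor. Every such successor is a cell with the same index and a tile compatible in direction $d$. Its bit differs from that of $x$ exactly when $\mathrm{idx}(x)=(d,j)$ for some $j\le c_d(x)$.
4. If cells $x,y$ have different tiles, then $J(x,y)=J(y,x)$ and $K(x,y)\leftrightarrow\neg K(y,x)$. If moreover $\mathrm{idx}(x)=J(x,y)$, then $\mathrm{bit}(x)$ is the truth value of $K(x,y)$.

This is an FO² sentence of polynomial size. To say that every index occurs in a set, say that the set is nonempty and that its indices are closed under cyclic successor.

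**Lemma 7.**

(a) If $A,B\models\Theta$ and the elements $a$ of $A$ and $b$ of $B$ satisfy the same FO²($\sigma$) formulas, then a tiling exists.

(b) If a tiling exists, then $\Theta$ has a model whose $\sigma$-reduct has a stable equivalence with $\{a,b\}$ as a class. Every other class consists of cells and meets each $H_l$ and its complement.

*Proof.* (a) We may take $B$ to be $\omega$-saturated, so that FO²($\sigma$)-equivalence is stable on its $\sigma$-reduct. Say that a class of cells *carries* $\alpha$ if, for every index $i$, it contains a cell with index $i$ and bit $\alpha_i$.

All $R$-successors of $b$ satisfy the same FO²($\sigma$) formulas as the unique $R$-successor of $a$. They therefore lie in one class. This class has tile $\tau_0$ and carries some position.

Suppose $X$ carries $\alpha$. The number $c_d$ is constant on $X$. By condition 2, it is the place of the lowest zero bit in coordinate $d$ of $\alpha$, or is at least $2^n$ if there is no zero bit. Choose a class $Y$ containing an $S_d$-successor of a member of $X$. By stability, every member of $X$ has an $S_d$-successor in $Y$. By condition 3, $Y$ carries $\alpha+1_d$ and has a compatible tile. In particular, every position is carried by some class.

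Suppose classes $X,Y$ with different tiles both carry $\alpha$. Fix the colour of an edge from $X$ to $Y$, and let $i$ and $\varepsilon$ be its values of $J$ and $K$. The cell of $X$ with index $i$ and bit $\alpha_i$ has an edge of this colour into $Y$. Condition 4 gives $\alpha_i=\varepsilon$. The corresponding cell of $Y$ has an edge of the reverse colour into $X$, which gives $\alpha_i=1-\varepsilon$. This is impossible.

So each position receives a unique tile, and these tiles form the required tiling.

(b) Besides $a,b$, take cells $(\alpha,i,z)$ for all positions $\alpha$, indices $i$ and $z\in\{0,1\}$. Such a cell has the tile at $\alpha$, index $i$, bit $\alpha_i$, and $H_{n+2}$-value $z$. Let $c_d$ be the place of the lowest zero bit in coordinate $d$ of $\alpha$, or $2^n$ if there is none.

Join $(\alpha,i,z)$ to $(\alpha+1_d,i,z)$ by $S_d$. From a cell at $\alpha$ to a cell at $\alpha'\ne\alpha$, let $J$ be the first index where the positions differ, and let $K$ be the bit of $\alpha$ there. Choose a position with tile $\tau_0$. Join $a$ by $R$ to one cell at that position, and join $b$ to all the other cells at that position. No other binary facts hold.

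Then $\Theta$ holds. Take $\{a,b\}$ as one class, and the cells at each position as further classes. This partition is stable, and each class of cells meets each $H_l$ and its complement. ∎

**Proof of Theorem B.** The upper bounds are in [7]. By Lemma 7 and (Sep), the formulas $\Theta\wedge P_a(x)$ and $\Theta\wedge P_b(x)$ have an FO²($\sigma$) separator exactly when there is no tiling. Renaming the hidden predicates in the second formula makes this an instance of interpolant existence.

If $\chi$ is such a separator, then $Q\wedge\chi$ defines $P_a$ under $\Theta$. Conversely, any FO²($\sigma$) definition of $P_a$ under $\Theta$ is a separator. This gives the lower bound for explicit definitions. ∎

**Proof of hardness in Theorem A.** We encode the hidden predicates so that FO² can read them once it can tell $a$ from $b$. Add unary predicates $L_1,\dots,L_{n+3}$ and a binary predicate $F$. For a formula $\xi(x)$, obtain $\Theta[\xi]$ from $\Theta$ by the substitutions

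$$P_a:=Q\wedge\xi,\qquad P_b:=Q\wedge\neg\xi,$$

$$H_l(x):=\exists y\,\bigl(L_l(y)\wedge F(x,y)\wedge\exists x\,(F(y,x)\wedge Q(x)\wedge\xi(x))\bigr).$$

Let $\xi_0(x)=\exists^{=1}y\,R(x,y)$ and $\Phi=\Theta[\xi_0]$. This is a C² sentence of polynomial size. The truth of $\Theta[\xi]$ depends on $\xi$ only through its extension within $Q$. By condition 1, $\Theta[\xi]$ forces $\xi$ and $\xi_0$ to agree on $Q$. Hence $\Theta[\xi]\models\Phi$ for every $\xi$.

Suppose there is no tiling. By Lemma 7(a), in each model of $\Phi$ some FO² formula $\xi$ is true at $a$ and false at $b$. That model satisfies the FO² sentence $\Theta[\xi]$. By compactness, $\Phi$ is equivalent to a finite disjunction of such sentences.

Suppose there is a tiling, and take the $\sigma$-reduct of the model constructed in Lemma 7(b). For each $l$, add two elements $a_l,b_l$ satisfying $L_l$, with $F(a_l,a)$ and $F(b_l,b)$. Join each cell by $F$ to $a_l$ if it satisfied $H_l$, and to $b_l$ otherwise. The result satisfies $\Phi$. The equivalence remains stable when the classes $\{a_l,b_l\}$ are added.

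In a second copy of this structure, give $a$ a loop with the colour of $(a,b)$. Merging corresponding classes of the two copies gives a stable equivalence. But $\Phi$ fails in the second copy, since $Q$ is infinite in its blow-up. By Lemma 1, $\Phi$ is not FO²-definable. ∎

## 7. Interpolation with counting is undecidable

We use description logic notation. The concept $(=1\,r.C)$ holds at elements with exactly one $r$-successor in $C$. The role $r^-$ is the inverse of $r$, and $\{a\}$ is a nominal. ALCQI is ALCQIO without nominals. Concepts translate into C², with each nominal replaced by a unary predicate asserted to be a singleton.

Present a deterministic two-counter machine as a finite set of transitions between states. Each transition increments a counter, decrements a positive counter, or verifies that a counter is zero. It is RE-complete to determine whether such a machine has no infinite run from its initial state with both counters zero.

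The shared signature $\sigma$ consists of roles $r,s$, a concept name $S$, and a concept name $T_\delta$ for each transition $\delta$. The nominals $\{a\},\{b\}$, the role $w$ and the concept names $C_0,C_1$ are not shared. Abbreviate

$$U=\exists s^-.\{a\},\qquad P=\exists s^-.\{b\},\qquad V=\exists w^-.\{b\}.$$

Define

$$\varphi=\{a\}\sqcap(=1\,s.S)\sqcap\forall s.\Bigl((=1\,r.\top)\sqcap\forall r.\bigl(U\sqcap(=1\,r^-.\top)\bigr)\sqcap\forall r^-.U\Bigr),$$

$$\psi=\{b\}\sqcap\forall s.V\sqcap\forall w.\bigl(\forall r.V\sqcap\forall r^-.V\sqcap\Gamma\bigr).$$

We add tautologies to $\varphi$ so that all the $T_\delta$ occur in it. The concept $\Gamma$ imposes these local conditions on an element.

- Exactly one $T_\delta$ holds. The transition at each $r$-successor starts in the state where $\delta$ ends.
- If $S$ holds, then $\delta$ starts in the initial state, and $C_0,C_1$ are false.
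- If $\delta$ verifies that counter $\ell$ is zero, then $C_\ell$ is false.
- If $P$ holds and $\delta$ increments counter $\ell$, then $C_\ell$ is false here and true at all $r$-successors.
- If $P$ holds and $\delta$ decrements counter $\ell$, then $C_\ell$ is true here and false at all $r$-successors.
- If neither of the previous two cases applies to $\ell$, the value of $C_\ell$ passes unchanged to all $r$-successors.

**Lemma 8.** If the machine has no infinite run, then $\varphi,\psi$ have an ALCQI($\sigma$) separator. If it has an infinite run, they have no C²($\sigma$) separator.

*Proof.* Suppose there is no ALCQI($\sigma$) separator. By (Sep), there are models $(A,a)$ of $\varphi$ and $(B,b)$ of $\psi$ that agree on all ALCQI($\sigma$) concepts. We extract an infinite run.

Let $u_0$ be the unique $s$-successor of $a$ in $S$. Let $u_{j+1}$ be the unique $r$-successor of $u_j$. Then $u_j$ is the unique $r$-predecessor of $u_{j+1}$. Put $S^{(0)}=S$ and $S^{(j+1)}=\exists r^-.S^{(j)}$. The $s$-successors of $a$ are closed under $r$ and $r^-$, so $u_j$ is the only one satisfying $S^{(j)}$.

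Let $\theta_j$ be the set of ALCQI($\sigma$) concepts true at $u_j$. Let $X_j$ be the set of elements of $V$ in $B$ that satisfy all of $\theta_j$. These sets have two properties.

*Each $X_j$ contains exactly one element of $P$.* The element $a$, and therefore $b$, satisfies $(=1\,s.S^{(j)})$ and satisfies $\exists s.(S^{(j)}\sqcap C)$ for every $C\in\theta_j$. Also, $S^{(j)}\in\theta_j$ and $P\subseteq V$.

*The relation $r$ maps $X_j$ bijectively onto $X_{j+1}$.* The set $\theta_j$ contains $(=1\,r.\top)$ and contains $\forall r.C$ for every $C\in\theta_{j+1}$. Symmetrically, $\theta_{j+1}$ contains $(=1\,r^-.\top)$ and contains $\forall r^-.C$ for every $C\in\theta_j$. Moreover, $V$ is closed under $r$ and $r^-$.

All elements of $X_j$ carry the same transition $\delta_j$. Put $n_\ell(j)=|X_j\cap C_\ell|$. Both numbers are zero for $j=0$. By the two properties and $\Gamma$, each $\delta_j$ is enabled at these counter values and changes them correctly. So $\delta_0,\delta_1,\dots$ is an infinite run.

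Conversely, suppose there is an infinite run with transitions $\delta_j$ and counter values $n_\ell(j)$. Define $A$ and $B$ on the domain

$$\{z_i:i\in\mathbb N\}\cup(\mathbb N\times\mathbb N).$$

Call $\mathbb N\times\{j\}$ *level $j$*. In both structures, $S$ is level $0$, level $j$ carries $T_{\delta_j}$, and $r$ joins $(i,j)$ to $(i,j+1)$.

In $A$, put $a=z_0$ and let $s$ join $z_i$ to $(i,j)$ for every $j$. Then $a$ satisfies $\varphi$.

For $B$, choose permutations $\pi_j$ of $\mathbb N$. Require $\pi_j(0)=n_\ell(j)$ if $\delta_j$ increments counter $\ell$, and $\pi_j(0)=n_\ell(j)-1$ if it decrements that counter. Let $s$ join $z_i$ to $(\pi_j(i),j)$ for every $j$. Put $b=z_0$, join $b$ by $w$ to all elements of all levels, and set

$$C_\ell=\{(i,j):i<n_\ell(j)\}.$$

Then $b$ satisfies $\psi$.

Partition each domain into the levels and the set of all $z_i$. For any two parts and any $\sigma$-colour, the number of neighbours in the second part is the same for all elements of the first part, in both structures. By induction on depth, all elements of corresponding parts have the same types, for every counting threshold. Hence $(A,a)$ and $(B,b)$ agree on C²($\sigma$), and no separator exists. ∎

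**Proof of Theorem C.** By Lemma 8, the implication $\varphi\to\neg\psi$ has an interpolant, in either ALCQIO or C², exactly when the machine has no infinite run. So both problems are RE-hard. They are in RE because candidate interpolants can be enumerated and checked. ∎
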